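# Broken Symmetry at a Closing Kohn–Sham Gap: Exact Analysis and a Convergent Cure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze exact density-functional theory near an orbital degeneracy for weakly interacting electrons in hard-wall quantum dots. For four electrons in a rectangle with coupling $\lambda$, the exact Kohn–Sham levels stay degenerate up to a deformation of order $\lambda^{2/3}$, although Hartree–Fock symmetry breaking is confined to order $\lambda$. As a cure for any particle number and any degeneracy, we prove that the exact functional is the minimum, over configuration weights, of a power series that converges uniformly as the gap closes. It follows that the correlation energy of a closed shell with zero gap is of order $\lambda^{4/3}$, and that the radius of convergence of the Görling–Levy series shrinks as the $3/2$ power of the gap.

---

The level spacing of a quantum dot can be tuned continuously by changing its shape. This makes dots a convenient place to ask what density-functional theory (DFT) does when two levels meet. The same question arises in stretched molecules and open-shell ions, where approximate calculations often break spin symmetry.

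Harju *et al.* [1] studied four electrons in a rectangular dot and traced the spin-density-wave (SDW) solutions to the use of a single configuration. They noted that elongating the dot takes the density from ensemble $v$-representable (E-VR), with fractional occupations, to pure-state $v$-representable (P-VR), with integer ones. As a cure they coupled two Kohn–Sham (KS) configurations by a Coulomb matrix element, without a derivation or an error estimate.

E-VR densities have also been found numerically in molecules and ions [2], and their geometry has been described [3]. Multi-configuration and ensemble functionals are well developed [4,5], and symmetry breaking is itself advocated as a remedy [6]. Görling–Levy perturbation theory [7], however, needs a gap, and the rigorous expansion at a degenerate Fermi level in Ref. [8] concerns a mean-field model. Nevalaita *et al.* [9] recently located the E-VR window of the Hubbard triangle, whose edges are linear in the interaction to leading order, and pointed to the lack of a systematic theory.

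In this Letter we give such a theory at weak coupling, in the continuum and with the Coulomb interaction. We first locate the transition in the four-electron dot. We then construct a symmetry-preserving scheme that is exact to all orders, and derive from it the form of the functional across the transition. The existence of every potential we use is proved, since it cannot be taken for granted in Coulomb systems [10].

We consider $N$ electrons in a hard-wall box in $d=2$ or $3$ dimensions, with

$$
H(\lambda,v)=T+V_v+\lambda W,\qquad V_v=\sum_i v(\mathbf r_i),\qquad W=\sum_{i<j}\frac1{|\mathbf r_i-\mathbf r_j|},
$$

where $T=-\frac12\sum_i\nabla_i^2$ and $v$ is bounded. The exact functional $F_\lambda[\rho]$ is the infimum of $\langle T+\lambda W\rangle$ over ensembles with density $\rho$ [11], and $T_s=F_0$. A ground-state ensemble of any $H(\lambda,v)$ attains this infimum for its own density. We write $\langle w,\rho\rangle=\int w\rho$, and $c,C$ denote positive constants.

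The dot of Ref. [1] has $N=4$, $v=0$, and sides $\pi\sqrt\beta$ and $\pi/\sqrt\beta$. By scaling, $\lambda$ measures its linear size. The three lowest orbitals $\psi_0,\psi_1,\psi_2$ have quantum numbers $(1,1),(2,1),(1,2)$, and the last two are split by $g=\frac32(\beta-1/\beta)$. Let $\Phi_i$, $i=1,2$, be the determinant with $\psi_0$ and $\psi_i$ doubly occupied, and put $\sigma=\psi_2^2-\psi_1^2$. Two constants of the square enter:

$$
K=\iint\frac{(\psi_1\psi_2)(\mathbf r)\,(\psi_1\psi_2)(\mathbf r')}{|\mathbf r-\mathbf r'|},\qquad
\kappa=\sup_w\frac{\langle w,\sigma\rangle^2}{4\sum_{i\le1}\sum_{a\ge3}|\langle\psi_a|w|\psi_i\rangle|^2/(\epsilon_a-\epsilon_i)} .
$$

Here $w$ is nonconstant and even under both reflections, and $K>0$ because the Coulomb kernel is positive definite. The choice $w=\cos2x-\cos2y$ gives $\kappa\ge12/11$. The identity $\sigma=\psi_{(1,1)}(\psi_{(1,3)}-\psi_{(3,1)})$ gives $\kappa\le2$.

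**Theorem 1.** *There are $M,g_1>0$ such that the following holds for small $\lambda>0$ and $M\lambda\le g\le g_1$. Put*

$$
g_c=\left(\tfrac12\kappa K^2\lambda^2\right)^{1/3}.
$$

*(a) The ground state is a nondegenerate singlet in which $\Phi_1$ has weight $1-O(\lambda^2/g^2)$. The unrestricted Hartree–Fock minimizer is unique, and so breaks no symmetry.*

*(b) The exact density has a bounded, symmetric KS potential. For $g>g_c+C\lambda$, the KS system is a closed shell with a positive gap. For $g<g_c-C\lambda$, its two frontier levels coincide and have occupations $2-n_s$ and $n_s$, with $0<n_s<1$. For $g_c/2\le g\le2g_c$,*

$$
\text{KS gap}=(g-g_c^3/g^2)_++O(\lambda),\qquad \kappa n_s=(g_c^3/g^2-g)_++O(\lambda).
$$

*(c) For $g<g_c-C\lambda$, the only real collinear determinants that are noninteracting ground states with the exact density are SDW states. In terms of the KS orbitals, their spin density is $\pm2\sqrt{n_s(2-n_s)}\,\psi_1\psi_2$.*

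Thus an E-VR density need not signal two configurations of comparable weight. For $\lambda\ll g\ll\lambda^{2/3}$ one configuration dominates and Hartree–Fock theory is stable. Even so, a real collinear KS determinant must break spin symmetry to give the exact density.

The proofs must handle both the vanishing of the density at the walls and the Coulomb singularity. Let $\phi$ be the normalized lowest sine mode of the box, and set

$$
d\mu=\phi^2d\mathbf r,\qquad L=-(2\phi^2)^{-1}\nabla\cdot\phi^2\nabla .
$$

Writing $\Psi=u\prod_i\phi(\mathbf r_i)$ turns $T$ into $\mathcal L=\sum_iL_i$ plus a constant. Now $\sin^2x\,dx$ is the radial volume element of a three-sphere. Hence $-2L$ is the Laplacian on a product of $d$ three-spheres, acting on functions of the polar angles. Elliptic regularity on closed manifolds therefore applies, and $C^1$ and $W^{2,p}$ will refer to these manifolds.

Densities are measured in the Banach space $\mathcal D$ with norm

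$$
\|\rho\|=\|f\|_\infty+\|Lf\|_\infty,\qquad f=\rho/\phi^2 .
$$

Let $Z$ be the space of $N$-electron functions with $|k|\le C(1+W)$, normed by the best $C$, and let $Y=(1+\mathcal L)^{-1}Z$. The symbol $\int'$ denotes $N$ times the spin sum and $\mu$-integral over $\mathbf r_2,\dots,\mathbf r_N$.

**Lemma 1.** *$Y$ embeds in $L^\infty$. The map $(u,u')\mapsto\phi^2\int'uu'$ is bounded from $Y\times Y$ to $\mathcal D$, and*

$$
L\int' uu'=\int'\left(u\,\mathcal Lu'+u'\mathcal Lu-\nabla u\cdot\nabla u'\right).\tag{1}
$$

*Proof.* Let $S_\tau=e^{-\tau\mathcal L}$, $\tau\le1$, and $\|k\|_Z\le1$. Integrate the Gaussian upper bound on the heat kernel [12] over the latitude spheres. This shows that each diffusing particle has a Lebesgue probability density at most $C\tau^{-d/2}$ in the box. The particles are independent, so $\|S_\tau k\|_\infty\le C\tau^{-1/2}$.

We also have $\sup\int'|k|\le C$, and $S_\tau$ preserves this bound. Consequently $\sup\int'(S_\tau k)^2\le C\tau^{-1/2}$. Nonnegative Ricci curvature gives the inequality $\tau|\nabla S_\tau q|^2\le S_\tau(q^2)$ [12]. With $q=S_\tau k$ it yields

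$$
\sup\Big(\int'|\nabla S_{2\tau}k|^2\Big)^{1/2}\le C\tau^{-3/4}.
$$

For $\tau\ge1$ these quantities stay bounded. Both singularities are integrable in $(1+\mathcal L)^{-1}=\int_0^\infty e^{-\tau}S_\tau\,d\tau$, so $u$ and $\int'|\nabla u|^2$ are bounded for $u\in Y$. Equation (1) is the product rule tested against functions of $\mathbf r_1$, and every term on its right is now bounded. ∎

Fix a bounded reference potential $\bar v$. Let $\mathcal V$ be the ground space of $H(0,\bar v)$, with energy $E_0$, projector $P_0$, and reduced resolvent $R\ge0$. One may restrict everything to a fixed total spin.

The resolvent of $H(0,\bar v)$ maps $Z$ to $Y$, by Lemma 1, the resolvent identity, and elliptic regularity. Multiplication by $X=V_w+\lambda W$ maps $Y$ to $Z$. Let $P$ be the spectral projector of $H(\lambda,\bar v+w)$ that continues $P_0$. The Neumann series shows that $P:Z\to Y$ is analytic in $(\lambda,w)\in\mathbb R\times L^\infty$. Since $W$ is infinitesimally form bounded, $P$ projects on the lowest levels.

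As in quasi-degenerate perturbation theory [13], define the isometry $U=PP_0(P_0PP_0)^{-1/2}$ on $\mathcal V$ and the matrix $h=U^\dagger HU$. Then

$$
U=P_0-RXP_0+O(X^2),\qquad h=E_0+P_0XP_0-P_0XRXP_0+O(X^3).\tag{2}
$$

Let $\mathcal S$ be the compact set of real density matrices $\Gamma$ on $\mathcal V$, with densities $\rho_\Gamma=\phi^2f_\Gamma$. By Lemma 1 the density of $U\Gamma U^\dagger$ is analytic with values in $\mathcal D$. It equals

$$
\rho_\Gamma-A_\Gamma w+O(|\lambda|+\|w\|_\infty^2),\qquad\text{where}\quad\langle w,A_\Gamma w\rangle=2\operatorname{Tr}\Gamma V_wRV_w .
$$

**Lemma 2.** *For every $\Gamma\in\mathcal S$, $A_\Gamma$ is an isomorphism from $L^\infty$ modulo constants onto the elements of $\mathcal D$ with zero integral.*

*Proof.* The lowest orbital of $\bar v$ is occupied at least once. Otherwise, moving the contents of another orbital into it would lower the energy at fixed spin. Its ratio to $\phi$ is the strictly positive ground state on a closed manifold, so $f_\Gamma\ge c$.

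Write $\Gamma=\sum_kp_k|u_k\rangle\langle u_k|$ with $p_k>0$, and put $y_k=RV_wu_k$. Then $A_\Gamma w=2\phi^2\sum_kp_k\int'u_ky_k$. The $u_k$ are $C^1$, and $w\mapsto y_k$ is compact from $L^\infty$ to $C^1$. Inserting the equation for $y_k$ into Eq. (1) gives

$$
L(\phi^{-2}A_\Gamma w)=2f_\Gamma w+Bw.\tag{3}
$$

The operator $B$ is compact on $L^\infty$, since its terms contain $y_k$ or $\nabla y_k$, or integrate $w$ against a continuous kernel. So Eq. (3) defines a Fredholm operator of index zero, with range in the functions of zero $\mu$-mean. It suffices to show that its kernel consists of the constants.

If $A_\Gamma w=0$, then $V_wu_k\in\mathcal V$ for every $k$. The function $\sum_kp_k\int'u_kV_wu_k$ is then $C^1$. It equals $f_\Gamma w$ plus a $C^1$ function, so $w\in C^1$. The $f$-sum rule now gives

$$
0=\sum_kp_k\langle V_wu_k|H(0,\bar v)-E_0|V_wu_k\rangle=\tfrac12\int\rho_\Gamma|\nabla w|^2 ,
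$$

and $w$ is constant. ∎

The analytic implicit function theorem now applies, uniformly in $\Gamma$. For $\int\rho=N$ and small $|\lambda|+\|\rho-\rho_\Gamma\|$, there is a unique small $w$ of zero mean for which $U\Gamma U^\dagger$ has density $\rho$. It is analytic in $(\lambda,\Gamma,\rho)$, has every symmetry shared by $\bar v$, $\Gamma$ and $\rho$, and satisfies

$$
w=A_\Gamma^{-1}(\rho_\Gamma-\rho)+O(|\lambda|+\|\rho-\rho_\Gamma\|^2).\tag{4}
$$

We call the Fermi level a *doublet* if it consists of two orbitals $\psi_1,\psi_2$ that hold two electrons and have opposite parity under a reflection preserving $\bar v$ and $\rho$. Any number of filled orbitals may lie below it. The even singlets in $\mathcal V$ are then

$$
\chi_\theta=\cos\theta\,\Phi_1-\sin\theta\,\Phi_2 .
$$

For $\lambda=0$ and symmetric $w$, $U$ maps each $\Phi_i$ to the corresponding determinant of the new potential. Indeed, the cross overlaps vanish by the parity of the spin-up factors. So $U\chi_\theta$ has occupations $2-n$ and $n$, with $n=2\sin^2\theta$.

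Let $v_n$ be the potential that gives $\rho$ at these occupations, $T_n$ the kinetic energy, and $\gamma(n)=\epsilon_2-\epsilon_1$. Differentiating at fixed $\rho$ gives $A\,dv_n/dn=\sigma$, and hence

$$
\frac{dT_n}{dn}=\gamma(n),\qquad\gamma'(n)=\langle\sigma,A^{-1}\sigma\rangle>0.\tag{5}
$$

Define $\Delta=\gamma(0)$ and $\kappa=\gamma'(0)$. For the density of $\Phi_1$ in the square, this is the $\kappa$ above. If $\Delta\ge0$, the KS system is a closed shell with gap $\Delta$. If $\gamma(n_s)=0$ for some $n_s>0$, then $v_{n_s}$ is a KS potential with fractional occupations.

*Proof of Theorem 1.* Stretch the rectangle onto the square. This preserves $\mu$ and the sine modes, turns $L$ into $\beta^{-1}L_x+\beta L_y$, and changes $W$ by bounded factors. Take $\mathcal V$ to be the six states with $\psi_0$ full and two electrons in $\psi_1,\psi_2$. Their levels stay isolated, so Lemma 1 and the construction of $U$ hold uniformly for $\beta$ near $1$.

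The response of $\chi_\theta$ to even potentials obeys Eq. (3), with the level of each $\Phi_i$ in place of $E_0$. This operator is Lipschitz in $\beta$. The reason is that it contains the resolvent only as a map $L^\infty\to C^1$, which factors through the $\beta$-independent spaces $L^p$ and $W^{2,p}$ for large $p$. The inversions are therefore uniform in $\beta$, and $\kappa$ and $K$ change by $O(g)$.

(a) On the even singlets, $h_{22}-h_{11}=2g+O(\lambda)$ and $h_{12}=\lambda K[1+O(g)]$. The other four states lie at $h_{11}+g+O(\lambda)$. For large $M$ the ground state is thus $U\chi_\theta$, with $\tan2\theta=2h_{12}/(h_{22}-h_{11})$. This gives the stated weight, and

$$
n_*:=2\sin^2\theta=\frac{\lambda^2K^2}{2g^2}\,[1+O(g+\lambda/g)].
$$

A Hartree–Fock minimizer $\Pi$ projects on the lowest states of its Fock operator $\mathcal F$ [14]. The form bound $|\mathbf r-\mathbf r'|^{-1}\le C(1+T)$ gives $0\le\mathcal F-T\le C\lambda$. With $\epsilon_F$ in the middle of the gap, it follows that $|\mathcal F-\epsilon_F|\ge cg(1+T)$.

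Any other determinant, with projector $\Pi+Q$, lies higher by $\operatorname{Tr}|\mathcal F-\epsilon_F|Q^2$ plus the direct and exchange energies of $Q$. The direct term is nonnegative, and the same form bound controls the exchange term. The total is at least $(cg-C\lambda)\operatorname{Tr}(1+T)Q^2>0$.

(b) The exact density is within $O(\lambda)$, in $\mathcal D$, of the noninteracting density with occupation $n_*$. So $v_n$ exists for $0\le n\le n_*$. Equation (4) gives $v_{n_*}=O(\lambda)$, and therefore $\gamma(n_*)=g+O(\lambda)>0$. Integrating Eq. (5) down to $n=0$, we obtain

$$
\Delta=g-\frac{g_c^3}{g^2}\,[1+O(g+\lambda/g)]+O(\lambda).
$$

This is positive for $g\ge2g_c$ and negative for $g\le g_c/2$. In between, the total error is $O(\lambda)$, and $g-g_c^3/g^2$ increases with slope at least one. If $\Delta<0$, then $\gamma$ has a unique zero $n_s\in(0,n_*)$. For $g_c/2\le g\le2g_c$, Eq. (5) gives $\kappa n_s=-\Delta+O(\lambda)$.

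(c) Any noninteracting ground state with this density attains $T_s[\rho]$, so it is a ground state of $v_{n_s}$. The functions $\psi_1^2,\psi_2^2,\psi_1\psi_2$ are linearly independent. The spin-summed occupation matrix of the doublet must therefore be $\operatorname{diag}(2-n_s,n_s)$. Since $n_s\ne1$, this forces one electron of each spin, in the orbitals $\cos\alpha\,\psi_1\pm\sin\alpha\,\psi_2$ with $2\sin^2\alpha=n_s$. ∎

The same construction provides a cure for an arbitrary shell. Instead of correcting a finished KS calculation, we readjust the local potential for each mixture of configurations so that the density stays fixed. With $w=w(\lambda,\Gamma,\rho)$, define

$$
G(\lambda,\Gamma,\rho)=\operatorname{Tr}U\Gamma U^\dagger(T+\lambda W)=\operatorname{Tr}\Gamma h-\langle\bar v+w,\rho\rangle=\sum_{k\ge0}\lambda^kG_k(\Gamma,\rho).
$$

No correlation is counted twice, because $G$ is an expectation value in a state with density $\rho$. Each $G_k$ needs only finite-order perturbation theory and the inversion of a noninteracting response. The level spacings inside the shell never appear as denominators.

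**Theorem 2.** *Let $N$ and the bounded potential $\bar v$ be arbitrary, and let $\bar\rho=\rho_{\bar\Gamma}$ with $\bar\Gamma\in\mathcal S$. Put $\mathcal S_r=\{\Gamma\in\mathcal S:\|\rho_\Gamma-\bar\rho\|\le r\}$. For each sufficiently small $r>0$, and all $|\lambda|+\|\rho-\bar\rho\|\le r^3$, the function $G$ is jointly analytic and*

$$
F_\lambda[\rho]=\min_{\Gamma\in\mathcal S_r}G(\lambda,\Gamma,\rho).\tag{6}
$$

*Truncating $G$ after order $p$ changes the minimum by at most $C(C|\lambda|)^{p+1}$, with $C$ independent of $p$ and $\rho$, and hence of the KS gap of $\rho$. The minimizer can be chosen invariant under spin rotations and under all spatial symmetries shared by $\bar v$, $\bar\rho$ and $\rho$.*

*Proof.* Analyticity follows from that of $w$. The truncation bound follows from Cauchy's estimates, which are uniform because $\mathcal S$ is compact. Each $U\Gamma U^\dagger$ is a trial state, so $G\ge F_\lambda$. It remains to find a $\Gamma$ that is a ground state of its own matrix $h$.

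Send $\Gamma\in\mathcal S_r$ to the set of minimizers of $\operatorname{Tr}\Gamma'h$ over $\Gamma'\in\mathcal S_r$, where $h$ is evaluated at $w(\lambda,\Gamma,\rho)$. This map has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point $\Gamma$.

Put $s=\rho_\Gamma-\bar\rho$ and suppose that $\|s\|=r$. Then $w=A_\Gamma^{-1}s+O(r^2)$, and comparison with $\bar\Gamma$ in Eq. (2) gives

$$
\begin{aligned}
0\ge\operatorname{Tr}(\Gamma-\bar\Gamma)h&=\langle w,s\rangle-\tfrac12\langle w,A_\Gamma w\rangle+\tfrac12\langle w,A_{\bar\Gamma}w\rangle+O(r^3)\\
&\ge\tfrac12\langle s,A_\Gamma^{-1}s\rangle-Cr^3\ \ge\ cr^2-Cr^3 .
\end{aligned}
$$

The last step uses Lemma 2 and the fact that $s$ lies in a fixed finite-dimensional space. This is impossible for small $r$, so $\|s\|<r$.

By convexity, $\Gamma$ then minimizes $\operatorname{Tr}\Gamma'h$ over all of $\mathcal S$. Hence $U\Gamma U^\dagger$ is a ground-state ensemble of $H(\lambda,\bar v+w)$ with density $\rho$, and $G=F_\lambda$.

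For the last claim, run the argument on invariant $\Gamma$ only. Then $h$ is invariant, and group averaging shows that a minimizer among invariant states is a global one. ∎

At $\rho=\bar\rho$, Eqs. (2) and (4) give

$$
G=T_s[\bar\rho]+\tfrac12\langle s,A_\Gamma^{-1}s\rangle+\lambda\operatorname{Tr}\Gamma W+O(\|s\|^3+|\lambda|\|s\|+\lambda^2).\tag{7}
$$

For a doublet we write $G(\lambda,\theta)$ for the value at $\chi_\theta$. At $\lambda=0$ the Hellmann–Feynman theorem cancels the variation of $w$, and

$$
G(\lambda,\theta)=T_n+\lambda\Big[\big(1-\tfrac n2\big)W_1+\tfrac n2W_2-K\sqrt{n(2-n)}\Big]+O(\lambda^2).\tag{8}
$$

Here $W_i=\langle\Phi_i|W|\Phi_i\rangle$ and $K$ are evaluated with the orbitals of $v_n$. The bracket has the known two-configuration form [4,15], whose square root is the "exchange force" of density-matrix functional theory [16]. At fixed density this force competes with the stiffness $\kappa$, and the competition produces fractional powers.

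**Theorem 3.** *Let $\bar\rho$ be the density of a closed-shell determinant $\Phi_1\in\mathcal V$ with real orbitals, whose highest occupied and lowest empty levels coincide. Let $\lambda>0$ be small.*

*(a) Suppose that the pairwise products of the orbitals at this level are linearly independent. Then $E_c(\lambda)=F_\lambda[\bar\rho]-T_s[\bar\rho]-\lambda\langle\Phi_1|W|\Phi_1\rangle$ satisfies*

$$
-C\lambda^{4/3}\le E_c(\lambda)\le-c\lambda^{4/3}.
$$

*(b) Suppose that the level is a doublet, and let $\rho$ be symmetric and near $\bar\rho$. Then $F_\lambda[\rho]=\min_{0\le\theta\le\theta_0}G(\lambda,\theta)$ for a fixed small $\theta_0$. With $T_0,W_1,K,\Delta,\kappa$ evaluated for $\rho$ at $n=0$,*

$$
F_\lambda[\rho]=T_0+\lambda W_1+2\min_t\big(\Delta t^2+\kappa t^4-\lambda Kt\big)+O(\lambda^2+\lambda t_m^2+t_m^6),\tag{9}
$$

*uniformly in $\rho$, where $t_m$ is the minimizing $t$. In particular, at $\Delta=0$,*

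$$
E_c(\lambda)=-\frac32\,\frac{(\lambda K)^{4/3}}{(4\kappa)^{1/3}}+O(\lambda^{5/3}).
$$

*(c) In case (b) with $\Delta>0$, the Görling–Levy series of $F_\lambda[\rho]$ has radius of convergence*

$$
\frac{(2\Delta/3)^{3/2}}{K\sqrt\kappa}\,[1+o(1)]\qquad\text{as }\rho\to\bar\rho .
$$

*Proof.* (a) Move one pair from an occupied orbital $\psi_1$ to an empty orbital $\psi_2$ at the same level, and use $\chi_\theta$ in Eq. (7). Then $s=O(\theta^2)$, and $K>0$ because $\psi_1\psi_2\not\equiv0$ by unique continuation. Hence

$$
E_c\le C\theta^4-2\lambda K\theta+C(\lambda\theta^2+\lambda^2).
$$

Taking $\theta$ to be a small multiple of $\lambda^{1/3}$ proves the upper bound.

By linear independence, some bounded potential has as its matrix in the shell the projector on the empty orbitals. Its integral against $s$ counts the promoted electrons, so $1-\langle\Phi_1|\Gamma|\Phi_1\rangle\le C\|s\|$. It follows that $\Gamma$ is within $C\|s\|^{1/2}$ of $|\Phi_1\rangle\langle\Phi_1|$. For small $r$, Eqs. (6) and (7) give

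$$
E_c\ge\min_s\big(c\|s\|^2-C\lambda\|s\|^{1/2}\big)-C\lambda^2\ge-C\lambda^{4/3}.
$$

(b) Evaluate $h$ in the potential that gives $U\chi_\theta$ the density $\rho$. On the even singlets, $h_{12}=\lambda K[1+O(\theta^2+\lambda)]>0$. The lowest vector there is $\chi_\Theta$, where $\Theta\in(0,\pi/2)$ is continuous in $\theta$ and

$$
\cot2\Theta=(h_{22}-h_{11})/2h_{12}.
$$

At $\theta=0$ we have $\Theta>\theta$. At $\theta=\theta_0$, Eq. (5) bounds $h_{22}-h_{11}$ below by a positive constant, once $\lambda$ and $\|\rho-\bar\rho\|$ are small enough. There $\Theta=O(\lambda)<\theta_0$. So $\Theta=\theta$ at some intermediate point.

At that point $h_{22}-h_{11}\ge\lambda K\cot2\theta_0$. The other four states lie at $(h_{11}+h_{22})/2+O(\lambda)$, which exceeds $h_{11}$ if $\theta_0$ is small. Thus $U\chi_\theta$ is the absolute ground state, and $F_\lambda=\min_\theta G$.

With $t=\sin\theta$, Eqs. (5) and (8) and joint analyticity give

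$$
G(\lambda,\theta)-G(\lambda,0)=2(\Delta t^2+\kappa t^4-\lambda Kt)+O(|t|^6+|\lambda t^2|+|\lambda^2t|).\tag{10}
$$

At the true minimizer the left side is nonpositive, which implies $\Delta t+\kappa t^3/2\le2\lambda K$. Comparing with $2\Delta t_m+4\kappa t_m^3=\lambda K$ shows that $t\le Ct_m$, for either sign of $\Delta$. Evaluating Eq. (10) at both minimizers proves Eq. (9). At $\Delta=0$ one has $t_m=(\lambda K/4\kappa)^{1/3}$.

(c) Equation (10) also holds for small complex $t$ and $\lambda$, and $G(\lambda,0)$ is analytic in a fixed disk. Put $t=\Delta^{1/2}y$ and $\lambda=\Delta^{3/2}\ell$, and divide Eq. (10) by $2\Delta^2$. As $\rho\to\bar\rho$, the result converges locally uniformly to $y^2+\kappa y^4-\ell Ky$.

For small $\lambda$, the minimizer is the critical point that starts at $y=0$. In the limit it solves $2y+4\kappa y^3=\ell K$. This solution is analytic for $|\ell|<\ell_c=(2/3)^{3/2}/(K\sqrt\kappa)$ and ends in simple square-root branch points at $\pm i\ell_c$.

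By Rouché's theorem and the implicit function theorem, the analyticity on smaller disks and the branch points both persist, the latter displaced by $o(1)$. Because $\partial_y\partial_\ell G\ne0$, the derivative of the critical value differs between the two sheets. The series therefore cannot converge beyond the branch point. ∎

Equation (9) is a Landau theory in which the mixing amplitude is the order parameter and the interaction is the external field. For $\Delta\gg\lambda^{2/3}$ it gives $-\lambda^2K^2/2\Delta$, the dominant Görling–Levy term. For $-\Delta\gg\lambda^{2/3}$ it gives fractional occupation and a correlation energy linear in $\lambda$. The power $4/3$ separates these regimes.

Under uniform scaling $\rho_\xi(\mathbf r)=\xi^d\bar\rho(\xi\mathbf r)$, the correlation energy at full coupling is $\xi^2E_c(1/\xi)$, which diverges as $-\xi^{2/3}$. This is an exact condition lying between the finite high-density limit of gapped systems [7,17] and linear growth. It holds already in the square dot, for the density $2\psi_0^2+2\psi_1^2$.

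We can now assess the rule of Ref. [1]. Take the square in the singlet sector, with $\bar\rho=2\psi_0^2+\psi_1^2+\psi_2^2$. The singlets $(\Phi_1\mp\Phi_2)/\sqrt2$ and the open-shell singlet all have this density, and they diagonalize $W$ by symmetry. The closed-shell determinants $D_\pm$ built from $(\psi_1\pm i\psi_2)/\sqrt2$ span $\Phi_1-\Phi_2$ and the open-shell singlet. The remaining state $\Phi_1+\Phi_2$ lies above $\Phi_1-\Phi_2$. Equations (6) and (7) then give

$$
F_\lambda[\bar\rho]=T_s[\bar\rho]+\lambda\big(\langle D_+|W|D_+\rangle-|\delta|\big)+O(\lambda^2),\qquad\delta=\langle D_+|W|D_-\rangle .
$$

So that rule is exact to first order at the square, provided its diagonal elements use exact exchange. Equation (8) is its extension to unequal occupations, and Theorem 2 supplies all higher orders.

In conclusion, the exact functional near an orbital degeneracy is a minimum over finitely many configuration weights of a uniformly convergent series, and no symmetry has to be broken to evaluate it. To our knowledge this representation, the powers $4/3$ and $3/2$, and the $\lambda^{2/3}$ width of the E-VR window have not been obtained before. The results concern weak coupling and bounded potentials in a box. We have not estimated the admissible range of $\lambda$, and we make no quantitative claim at the value $\lambda=1$ used in Ref. [1].

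---

[1] A. Harju, E. Räsänen, H. Saarikoski, M. J. Puska, R. M. Nieminen, and K. Niemelä, Phys. Rev. B **69**, 153101 (2004).

[2] P. R. T. Schipper, O. V. Gritsenko, and E. J. Baerends, Theor. Chem. Acc. **99**, 329 (1998); R. C. Morrison, J. Chem. Phys. **117**, 10506 (2002).

[3] C. A. Ullrich and W. Kohn, Phys. Rev. Lett. **87**, 093001 (2001); **89**, 156401 (2002).

[4] M. Filatov and S. Shaik, Chem. Phys. Lett. **304**, 429 (1999).

[5] T. Gould and S. Pittalis, Phys. Rev. Lett. **119**, 243001 (2017); L. Dupuy, T. Chiti, J. Morere, and E. Fromager, arXiv:2604.11191.

[6] J. P. Perdew, A. Ruzsinszky, J. Sun, N. K. Nepal, and A. D. Kaplan, Proc. Natl. Acad. Sci. USA **118**, e2017850118 (2021); D. D. Rivera, G. M. Dalpian, and J. P. Perdew, arXiv:2604.25125.

[7] A. Görling and M. Levy, Phys. Rev. B **47**, 13105 (1993).

[8] E. Cancès and N. Mourad, arXiv:1405.1348. For level pinning in approximate DFT, see also M. C. Palenik and B. I. Dunlap, arXiv:1607.05711.

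[9] J. Nevalaita, M. Penz, I. Mäkinen, and R. van Leeuwen, arXiv:2612.16848.

[10] OpenAI, *A Coulomb ground-state density without Kohn–Sham ensemble representation*, preprint (2026).

[11] E. H. Lieb, Int. J. Quantum Chem. **24**, 243 (1983).

[12] P. Li and S.-T. Yau, Acta Math. **156**, 153 (1986); D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Sec. 4.7.

[13] J. des Cloizeaux, Nucl. Phys. **20**, 321 (1960); T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).

[14] V. Bach, E. H. Lieb, M. Loss, and J. P. Solovej, Phys. Rev. Lett. **72**, 2981 (1994).

[15] P.-O. Löwdin and H. Shull, Phys. Rev. **101**, 1730 (1956).

[16] C. Schilling and R. Schilling, Phys. Rev. Lett. **122**, 013001 (2019).

[17] M. Levy, Phys. Rev. A **43**, 4637 (1991).
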